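\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Law}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Recurrent solutions without tightness]
{Recurrent solutions for SPDEs with monotone coefficients: a short proof without tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Liu proved that a strictly monotone stochastic evolution equation has exactly one $L^2$-bounded solution, that this solution attracts all others in mean square, and that it is periodic, almost periodic or almost automorphic in distribution whenever the coefficients are. We derive their theorem from one energy inequality for the difference of two solutions. The argument needs neither their compact embedding hypothesis nor their Lipschitz condition on the diffusion, and it treats their multiplicative and additive noise cases together. We apply it to reaction diffusion equations with gradient noise and to porous media equations.
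\end{abstract}

\maketitle

\section{Introduction}

A dissipative system forgets its initial state, so its long-time motion should repeat itself whenever the external forcing does. For deterministic equations this is a classical theme of the theory of almost periodic functions; see Levitan and Zhikov \cite{LZ}. For equations driven by white noise, it is the distribution of the motion that can be expected to recur.

For semilinear stochastic equations, Da Prato and Tudor \cite{DT} obtained solutions that are periodic or almost periodic in distribution. Kamenskii, Mellah and Raynaud de Fitte \cite{KMR}, Cheban and Liu \cite{ChL} and Raynaud de Fitte \cite{RdF} developed this theory for Lipschitz nonlinearities, using the variation of constants formula. Quasi-periodic measures were constructed by Feng, Qu and Zhao \cite{FQZ} in finite dimensions, and by Liu and Lu \cite{LL} for the Navier--Stokes equations.

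Cheng and Liu \cite{CL} treated the equation
\begin{equation}\label{eq}
\dd X(t)=A(t,X(t))\,\dd t+B(t,X(t))\,\dd W(t)
\end{equation}
with monotone coefficients, where no variation of constants formula is available. Their main theorem says that \eqref{eq} has a unique $L^2$-bounded solution, that this solution is globally asymptotically stable, and that its law on path space inherits the periodicity, almost periodicity or almost automorphy of the coefficients. For recurrence they assume that $B$ is Lipschitz in the norm of the state space $H$, their condition (HL). In the last two cases they also need the laws of the solution to be tight. This comes from their condition (H5), a family of coercivity inequalities attached to a space compactly embedded in $H$. The theory was extended to other types of recurrence in \cite{CL2} and to equations with delay by Lu, Yang and Li \cite{LYL}. Tightness is an ingredient of both papers.

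We prove the theorem of \cite{CL} without (H5) and (HL). Tightness serves there to extract limits from the laws of the translated solution. But the limit is known in advance: it is the law of the bounded solution of the limiting equation. We therefore drive both equations by the same noise and estimate the distance between their bounded solutions. At time $t$, its mean square is at most the sum of a term inherited from an earlier time $s$ and an error produced by the coefficients on $[s,t]$. The error tends to zero as the coefficients converge, and the inherited term then tends to zero as $s\to-\infty$.

The same inequality, applied to a single equation, gives the uniform moment bound, existence, uniqueness and stability of the bounded solution. It thus replaces the dissipativity lemmas of \cite{CL}, the weak-limit identification of the bounded solution, the estimates in the compactly embedded space, and the arguments based on the Prokhorov and Skorokhod theorems. We do not use or reprove those auxiliary results. As in \cite{CL}, our starting point is It\^o's formula and the solvability of the Cauchy problem.

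Several ideas are borrowed. Comparing bounded solutions under a common noise is the method of \cite{KMR,ChL} in the semilinear case. Deducing recurrence from continuous dependence on the coefficients goes back to Favard, Amerio and Shcherbakov; see \cite{LZ,ChL}. Starting from the remote past is standard \cite[Section 4.3]{PR}, and the scalar comparison behind the polynomial rate appears in \cite{GLR}. The estimate of the coefficient error along one fixed solution, and the stopping argument, are as in the proof of \cite[Theorem 3.1]{CL}. Our contribution is to show that these devices suffice for the whole theorem.

Section 2 fixes the setting. Section 3 proves the energy inequality and constructs the bounded solution, recovering \cite[Theorem 3.6]{CL}. Section 4 proves recurrence, recovering \cite[Theorems 4.1, 4.6, 4.7]{CL}. Sections 5 and 6 read off the results on additive noise and stability, \cite[Theorems 5.4, 5.6, 5.7, 6.2, 6.3]{CL}. Section 7 contains two examples.

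\section{Preliminaries}

\subsection{Recurrent functions}

Let $\varphi$ be a continuous map from $\R$ to a complete metric space with metric $d$. It is \emph{almost periodic} if for each $\eps>0$ the set of $\tau$ with $\sup_t d(\varphi(t+\tau),\varphi(t))\le\eps$ is relatively dense, that is, meets every interval of some fixed length. By Bochner's criterion \cite[Chapter 1]{LZ}, this holds exactly when the translates of $\varphi$ are relatively compact for uniform convergence on $\R$. The map is \emph{almost automorphic} if every real sequence has a subsequence $(t_n)$ such that, for some map $\psi$,
\[
\varphi(t+t_n)\to\psi(t)\quad\text{and}\quad\psi(t-t_n)\to\varphi(t)\qquad(t\in\R).
\]

Let $V$ and $\Y$ be separable Banach spaces. For $F:\R\times V\to\Y$ put $F^\tau(t,v)=F(t+\tau,v)$.

\begin{definition}
A continuous $F$ is \emph{uniformly almost periodic} if
\[
\mathcal T(F,\eps,Q)=\Big\{\tau:\sup_{\R\times Q}\|F^\tau-F\|_{\Y}<\eps\Big\}
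\]
is relatively dense for all $\eps>0$ and all compact $Q\subset V$. A continuous $F$ is \emph{uniformly almost automorphic} if every real sequence has a subsequence $(t_n)$ such that, for some $G$, both $F^{t_n}\to G$ and $G^{-t_n}\to F$ uniformly on compact subsets of $\R\times V$.
\end{definition}

A finite tuple of maps has either property as soon as each component does, by passing to successive subsequences. We need the following standard form of Bochner's criterion.

\begin{lemma}\label{normal}
If $F$ is uniformly almost periodic, every sequence of its translates has a subsequence that converges uniformly on $\R\times Q$ for every compact $Q\subset V$. The limit is continuous.
\end{lemma}

\begin{proof}
For each compact $Q$, Bochner's criterion applies to $t\mapsto F(t,\cdot)\in C(Q,\Y)$. Choose a diagonal subsequence that converges on $\R\times D$, where $D\subset V$ is countable and dense. Any compact $Q$ lies in a compact $Q'$ in which $D\cap Q'$ is dense: for each $j$, add a finite $1/j$-net of $Q$ made of points of $D$ within $1/j$ of $Q$. On $\R\times Q'$ the subsequence is relatively compact and has at most one limit point, so it converges. The limit is continuous on compact sets, hence continuous.
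\end{proof}

\subsection{Recurrence in distribution}

Let $H$ be a separable Hilbert space, and give $C(\R,H)$ the topology of locally uniform convergence. We write $\Law(\xi)$ for the law of $\xi$. On the probability measures of a Polish space we use the bounded Lipschitz metric $d_{BL}$, which metrizes weak convergence.

A continuous $H$-valued process $X$ is \emph{$T$-periodic, almost periodic} or \emph{almost automorphic in distribution} if the curve $t\mapsto\Law(X(t+\cdot))$ of laws on $C(\R,H)$ has that property. This curve is continuous because the paths are. The process is \emph{stationary} if the curve is constant. Put $\|\xi\|_2=(E\|\xi\|_H^2)^{1/2}$, and call $X$ \emph{$L^2$-bounded} if $\sup_{t\in\R}\|X(t)\|_2<\infty$.

\subsection{Variational approach}

Let $V_1,V_2$ be reflexive Banach spaces, continuously and densely embedded in $H$. Let $V=V_1\cap V_2$, with the sum of the two norms, be dense in both, so that $V\subset V_i\subset H\subset V_i^*\subset V^*$. All these spaces are separable. Duality pairings are written $\langle\cdot,\cdot\rangle$. The subscript $HS$ refers to the space $L_2(U,H)$ of Hilbert--Schmidt operators from a separable Hilbert space $U$ to $H$. The process $W$ is a two-sided cylindrical Wiener process on $U$, relative to a filtration $(\mathcal F_t)_{t\in\R}$ satisfying the usual conditions.

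Fix $\alpha_1,\alpha_2>1$, $r\ge2$ and $\lambda,c_1,c_2,c_3,M_0>0$. Let $\K$ be the set of Borel maps
\[
F=(A_1,A_2,B):\R\times V\to\Y:=V_1^*\times V_2^*\times L_2(U,H)
\]
such that, with $A=A_1+A_2$, the following hold for all $t\in\R$ and $u,v,w\in V$.
\begin{enumerate}
\item[(H1)] The function $\theta\mapsto\langle A(t,u+\theta v),w\rangle$ is continuous on $\R$.
\item[(H2$_r$)] $2\langle A(t,u)-A(t,v),u-v\rangle+\|B(t,u)-B(t,v)\|_{HS}^2\le-\lambda\|u-v\|_H^r$.
\item[(H3)] $2\langle A(t,v),v\rangle+\|B(t,v)\|_{HS}^2\le c_1\|v\|_H^2-c_2\sum_i\|v\|_{V_i}^{\alpha_i}+M_0$.
\item[(H4)] $\|A_i(t,v)\|_{V_i^*}\le c_3\|v\|_{V_i}^{\alpha_i-1}+M_0$ for $i=1,2$.
\end{enumerate}
For $r=2$ these are the conditions (H1), (H2$'$), (H3), (H4) of \cite{CL}. The class $\K$ is invariant under translations. A pointwise limit of a sequence in $\K$ belongs to $\K$ provided it satisfies (H1), and in particular if it is continuous.

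All constants $C,C_T,R$ below are uniform over $\K$. Put $\alpha_i'=\alpha_i/(\alpha_i-1)$ and $N(v)=1+\|v\|_H^2+\sum_i\|v\|_{V_i}^{\alpha_i}$. By (H3) and (H4),
\begin{equation}\label{growth}
\sum_i\|A_i(t,v)\|_{V_i^*}^{\alpha_i'}+\|B(t,v)\|_{HS}^2\le CN(v).
\end{equation}

A \emph{solution} on an interval is a continuous adapted $H$-valued process $X$ with the following properties. It has finite second moments, lies in $V$ for $\dd t\otimes P$-almost every $(t,\omega)$, satisfies $E\int_s^tN(X)\,\dd\sigma<\infty$ on compact subintervals, and obeys the integral form of \eqref{eq} in $V^*$. We abbreviate $A(\sigma,X(\sigma))$ to $A(X)$. When $[s,t]$ is understood, $L^p(\mathcal Z)$ denotes the progressively measurable elements of $L^p([s,t]\times\Omega;\mathcal Z)$.

We use two standard facts. In both, $\zeta\in L^2(\Omega,\mathcal F_s;H)$.

\medskip
\noindent\emph{It\^o's formula} \cite[Theorem 2.1]{GS}. Let $f=f_1+f_2$ with $f_i\in L^{\alpha_i'}(V_i^*)$, and let $\Sigma\in L^2(L_2(U,H))$. Suppose that $Z=\zeta+\int_s^\cdot f\,\dd\sigma+\int_s^\cdot\Sigma\,\dd W$ belongs to $L^{\alpha_1}(V_1)\cap L^{\alpha_2}(V_2)$. Then $Z$ is continuous in $H$, and
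\[
\dd\|Z\|_H^2=\big(2\langle f,Z\rangle+\|\Sigma\|_{HS}^2\big)\dd\sigma+2\langle Z,\Sigma\,\dd W\rangle_H.
\]
Localization and the Burkholder--Davis--Gundy inequality give $E\sup_{[s,t]}\|Z\|_H^2<\infty$ and show that the last term is a martingale. Hence, for every stopping time $\tau$ with values in $[s,t]$,
\begin{equation}\label{ito}
\|Z(\tau)\|_2^2=\|\zeta\|_2^2+E\int_s^\tau\big(2\langle f,Z\rangle+\|\Sigma\|_{HS}^2\big)\dd\sigma.
\end{equation}
By \eqref{growth}, this applies to solutions and to their differences.

\medskip
\noindent\emph{The Cauchy problem} \cite{Par,KR,PR,Zh}. For $F\in\K$ there is a unique solution $X(\cdot,s,\zeta)$ on $[s,\infty)$ with initial value $\zeta$. Its law depends only on $F$, $s$ and $\Law(\zeta)$, and not on the stochastic basis. This fact is also taken as known in \cite{CL}. Since the two-space theorem in \cite{Zh} is stated for $\alpha_i\ge2$, the appendix checks that the usual proof covers all $\alpha_i>1$.

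\medskip
Finally, \eqref{ito}, (H3) and Gronwall's lemma show that every solution satisfies
\begin{equation}\label{local}
\|X(t)\|_2^2+E\int_s^tN(X)\,\dd\sigma\le C_T\big(1+\|X(s)\|_2^2\big),\qquad 0\le t-s\le T.
\end{equation}

\section{Continuous dependence and bounded solutions}

For $y\ge0$, let $\rho(\cdot,y)$ solve $\rho'=-\lambda\rho^{r/2}$ with $\rho(0,y)=y$. Explicitly,
\[
\rho(t,y)=
\begin{cases}
y\,e^{-\lambda t},&r=2,\\[2pt]
y\,\big(1+\frac\lambda2(r-2)\,t\,y^{(r-2)/2}\big)^{-2/(r-2)},&r>2.
\end{cases}
\]
This function increases in $y$, is at most $y$, and tends to $0$ as $t\to\infty$. Since $\rho^{r/2}\ge\rho-1$, we have $(\rho-1)'\le-\lambda(\rho-1)$, and so
\begin{equation}\label{step}
\rho(1,y)\le e^{-\lambda}y+1.
\end{equation}

\begin{lemma}\label{key}
Let $X$ and $\tilde X$ be solutions on $[s,t]$ with coefficients $F,\tilde F\in\K$ and the same noise. Put $Z=\tilde X-X$ and $\eps=E\int_s^t|g|\,\dd\sigma$, where
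\[
g=2\big\langle\tilde A(X)-A(X),Z\big\rangle
+2\big\langle\tilde B(X)-B(X),\,\tilde B(\tilde X)-B(X)\big\rangle_{HS}.
\]
Then, for every $\delta>0$,
\begin{align}
\|Z(t)\|_2^2&\le\rho\big(t-s,\|Z(s)\|_2^2\big)+\eps,\label{mean}\\
\delta^2P\Big(\sup_{[s,t]}\|Z\|_H\ge\delta\Big)&\le\|Z(s)\|_2^2+\eps.\label{path}
\end{align}
In particular, any two solutions of the same equation satisfy
\begin{equation}\label{contr}
\|Z(t)\|_2^2\le\rho\big(t-s,\|Z(s)\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\Sigma=\tilde B(\tilde X)-B(X)$ and $b=\tilde B(X)-B(X)$. Then $\Sigma-b=\tilde B(\tilde X)-\tilde B(X)$ and
\[
\|\Sigma\|_{HS}^2\le\|\Sigma-b\|_{HS}^2+2\langle b,\Sigma\rangle_{HS}.
\]
The square on the right has coefficient one, so (H2$_r$) for $\tilde F$ absorbs it and no Lipschitz bound is needed:
\begin{equation}\label{point}
2\langle\tilde A(\tilde X)-A(X),Z\rangle+\|\Sigma\|_{HS}^2\le-\lambda\|Z\|_H^r+g.
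\end{equation}
By \eqref{ito}, the function $u(\sigma)=\|Z(\sigma)\|_2^2$ is absolutely continuous. By \eqref{point} and Jensen's inequality, $u'\le-\lambda u^{r/2}+E|g|$ almost everywhere. Let $w(\sigma)=\rho(\sigma-s,u(s))$. Almost everywhere on $\{u>w\}$ we have $(u-w)'\le E|g|$. Since $u(s)=w(s)$, it follows that $(u-w)^+(t)\le\eps$, which is \eqref{mean}.

For \eqref{path}, take $\tau=\inf\{\sigma\ge s:\|Z(\sigma)\|_H\ge\delta\}\wedge t$. The left side of \eqref{path} is at most $\|Z(\tau)\|_2^2$, which is at most $u(s)+\eps$ by \eqref{ito} and \eqref{point}.
\end{proof}

\begin{theorem}\label{bounded}
For each $F\in\K$, equation \eqref{eq} has a unique $L^2$-bounded solution $X_F$ on $\R$. It satisfies $\sup_t\|X_F(t)\|_2\le R$, with $R$ independent of $F$.

Moreover, $\nu(t)=\Law(X_F(t))$ is the only family of laws on $H$, indexed by $\R$, that has bounded second moments and the following flow property: if $\Law(\zeta)=\nu(s)$, then $\Law(X(t,s,\zeta))=\nu(t)$ for all $t\ge s$.
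\end{theorem}

\begin{proof}
\emph{A uniform bound.} Fix $s$ and let $m(t)=\|X(t,s,0)\|_2$. By \eqref{local}, a solution started from $0$ has norm at most $\sqrt{C_1}$ for one unit of time. Compare $X(\cdot,s,0)$ with $X(\cdot,t,0)$ on $[t,t+1]$. By \eqref{contr} and \eqref{step},
\[
m(t+1)\le e^{-\lambda/2}m(t)+1+\sqrt{C_1}.
\]
By induction, $m(t)\le R:=(1+\sqrt{C_1})/(1-e^{-\lambda/2})$ for all $t\ge s$.

\emph{Existence.} For integers $n\ge k\ge-t$, \eqref{contr} gives
\[
\|X(t,-n,0)-X(t,-k,0)\|_2^2\le\rho(t+k,R^2).
\]
So $X(t,-n,0)$ converges in $L^2(\Omega,\mathcal F_t;H)$ to some $\xi(t)$ with $\|\xi(t)\|_2\le R$. For $s\le t$, again by \eqref{contr},
\[
\|X(t,s,\xi(s))-X(t,-n,0)\|_2\le\|\xi(s)-X(s,-n,0)\|_2\to0.
\]
Thus $X(t,s,\xi(s))=\xi(t)$ almost surely. The continuous solutions $X(\cdot,-k,\xi(-k))$ therefore agree on their common domains. They define a solution $X_F$ on $\R$ with $X_F(t)=\xi(t)$, and its laws have the flow property.

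\emph{Uniqueness.} If $\zeta$ is $\mathcal F_s$-measurable and $\|\zeta\|_2\le R'$, then
\[
\|X(t,s,\zeta)-X_F(t)\|_2^2\le\rho\big(t-s,(R+R')^2\big).
\]
The right side tends to $0$ as $s\to-\infty$. For another bounded solution $Y$, take $\zeta=Y(s)$ to get $Y(t)=X_F(t)$. For another family $\nu$, take $\zeta$ with law $\nu(s)$, enlarging the basis if necessary. The left side then dominates $d_{BL}(\nu(t),\Law(X_F(t)))^2$, so this distance is zero.
\end{proof}

\begin{theorem}\label{cont}
Let $F_n,F\in\K$, and suppose that $F_n(t,v)\to F(t,v)$ in $\Y$ for every $(t,v)$. Then $\|X_{F_n}(t)-X_F(t)\|_2\to0$ for every $t$, and $X_{F_n}\to X_F$ in probability in $C(\R,H)$.
\end{theorem}

\begin{proof}
Write $X_n=X_{F_n}$ and $X=X_F$. Fix $s<t$, and let $\eps_n$ be the error in Lemma \ref{key} for $\tilde X=X_n$. By H\"older's inequality on $[s,t]\times\Omega$,
\begin{align*}
\eps_n\le{}&2\sum_i\|A_{i,n}(X)-A_i(X)\|_{L^{\alpha_i'}(V_i^*)}\,\|X_n-X\|_{L^{\alpha_i}(V_i)}\\
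&+2\,\|B_n(X)-B(X)\|_{L^2(L_2(U,H))}\,\|B_n(X_n)-B(X)\|_{L^2(L_2(U,H))}.
\end{align*}
In each product the second factor is bounded in $n$, by \eqref{growth}, \eqref{local} and $\|X_n(s)\|_2\le R$. The first factor involves only the fixed process $X$. Its integrand tends to $0$ almost everywhere and, by \eqref{growth}, is dominated by a multiple of $N(X)$. Hence $\eps_n\to0$, and \eqref{mean} yields
\[
\limsup_{n\to\infty}\|X_n(t)-X(t)\|_2^2\le\rho(t-s,4R^2).
\]
Letting $s\to-\infty$ proves the first assertion. On any fixed interval $[s,t]$, both terms on the right of \eqref{path} now tend to $0$. This proves the second.
\end{proof}

\section{Recurrent solutions}

For $F\in\K$, let $\Lambda(F)$ be the law of $X_F$ on $C(\R,H)$. Theorem \ref{cont} shows that
\begin{equation}\label{Lcont}
F_n\to F\text{ pointwise in }\K\quad\Longrightarrow\quad\Lambda(F_n)\to\Lambda(F).
\end{equation}
The law $\Lambda(F)$ does not depend on the stochastic basis, because its finite-dimensional distributions are the limits of those of $X(\cdot,-n,0)$. The process $X_F(\tau+\cdot)$ is the bounded solution for the coefficients $F^\tau$, the noise $W(\tau+\cdot)-W(\tau)$ and the filtration $(\mathcal F_{\tau+t})_t$. Therefore
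\begin{equation}\label{shift}
\mu(\tau):=\Law(X_F(\tau+\cdot))=\Lambda(F^\tau).
\end{equation}
The rest of this section uses only these two properties of $\Lambda$.

\subsection{Periodic solutions}

\begin{theorem}\label{per}
If $F\in\K$ is $T$-periodic in $t$, then $X_F$ is $T$-periodic in distribution. If $F$ does not depend on $t$, then $X_F$ is stationary.
\end{theorem}

\begin{proof}
Apply \eqref{shift} to $F^{t+T}=F^t$. In the second case this holds for every $T$.
\end{proof}

\subsection{Almost periodic solutions}

\begin{theorem}\label{ap}
If $F\in\K$ is uniformly almost periodic, then $X_F$ is almost periodic in distribution.
\end{theorem}

\begin{proof}
Let $(v_k)$ be dense in $V$, and put $\mathcal T_n=\mathcal T(F,1/n,\{v_1,\dots,v_n\})$. These sets are relatively dense. Given $\eps>0$, it suffices to find $n$ such that $d_{BL}(\mu(t+\tau),\mu(t))\le\eps$ for all $t\in\R$ and $\tau\in\mathcal T_n$.

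If there is no such $n$, then by \eqref{shift} there are $t_n\in\R$ and $\tau_n\in\mathcal T_n$ with
\[
d_{BL}\big(\Lambda(F^{t_n+\tau_n}),\Lambda(F^{t_n})\big)>\eps.
\]
By Lemma \ref{normal}, along a subsequence $F^{t_n+\tau_n}$ and $F^{t_n}$ converge to continuous maps, which belong to $\K$. Since $\tau_n\in\mathcal T_n$, the two limits agree on every $\R\times\{v_k\}$, so they are equal. This contradicts \eqref{Lcont}.
\end{proof}

\subsection{Almost automorphic solutions}

\begin{theorem}\label{aa}
If $F\in\K$ is uniformly almost automorphic, then $X_F$ is almost automorphic in distribution. More generally, it suffices that every real sequence have a subsequence $(t_n)$ such that $F^{t_n}\to G$ and $G^{-t_n}\to F$ pointwise for some $G\in\K$.
\end{theorem}

\begin{proof}
The first hypothesis implies the second, since the limit $G$ is then continuous. By \eqref{Lcont} and \eqref{shift}, for every $t$,
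\begin{gather*}
\mu(t+t_n)=\Lambda(F^{t+t_n})\to\Lambda(G^t)=:\psi(t),\\
\psi(t-t_n)=\Lambda(G^{t-t_n})\to\Lambda(F^t)=\mu(t).\qedhere
\end{gather*}
\end{proof}

\section{SPDEs with additive noise}

For additive noise, \cite{CL} allows the condition
\begin{equation}\label{strong}
2\langle A(t,u)-A(t,v),u-v\rangle\le-\lambda\|u-v\|_H^r,\qquad r\ge2,
\end{equation}
called (H2$''$) there. This case needs no separate argument.

\begin{corollary}
Let $B=B(t)$, and assume {\rm(H1)}, \eqref{strong}, {\rm(H3)} and {\rm(H4)}. Then Theorems \ref{bounded}, \ref{per}, \ref{ap} and \ref{aa} apply to $\dd X=A(t,X)\,\dd t+B(t)\,\dd W$.
\end{corollary}

\begin{proof}
When $B$ does not depend on the state, \eqref{strong} is (H2$_r$).
\end{proof}

\section{Stability of the bounded solution}

\begin{theorem}\label{stable}
Let $F\in\K$, $\zeta\in L^2(\Omega,\mathcal F_s;H)$ and $y=\|\zeta-X_F(s)\|_2^2$. For $t>s$,
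\[
\|X(t,s,\zeta)-X_F(t)\|_2^2\le
\begin{cases}
e^{-\lambda(t-s)}y,&r=2,\\[2pt]
y\wedge\big\{\frac\lambda2(r-2)(t-s)\big\}^{-2/(r-2)},&r>2.
\end{cases}
\]
Thus $X_F$ is globally asymptotically stable in mean square: the left side never exceeds $y$, and it tends to $0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Combine \eqref{contr} with the formula for $\rho$.
\end{proof}

\section{Applications}

We return to the two examples of \cite{CL}. Let $\mathcal O\subset\R^d$ be open and bounded, and let
\[
h=(\phi,b,B_0):\R\to\R\times\R^d\times L_2(U,H)
\]
be bounded and Borel. In both examples $F(t,v)=\Phi(h(t),v)$, where $\Phi$ is continuous and
\[
\|\Phi(h,v)-\Phi(h',v)\|_{\Y}\le C(1+\|v\|_V)\|h-h'\|.
\]
So if $h$ is periodic, almost periodic or almost automorphic, then $F$ satisfies the recurrence hypothesis of Theorem \ref{per}, \ref{ap} or \ref{aa}, the last in its pointwise form. It remains to check that $F\in\K$.

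\subsection{Stochastic reaction diffusion equations}

Let $a>0$ and $p\ge2$, and let $\beta$ be a real Brownian motion independent of $W$. On $H=L^2(\mathcal O)$, with Dirichlet boundary conditions, consider
\begin{equation}\label{rd}
\dd u=\big(\Delta u-a|u|^{p-2}u+\phi(t)u\big)\dd t+b(t)\cdot\nabla u\,\dd\beta+B_0(t)\,\dd W.
\end{equation}
Let $\lambda_*$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}\label{rdthm}
Suppose that $\kappa:=2-\sup|b|^2>0$ and $2\sup\phi<\kappa\lambda_*$. Then \eqref{rd} has a unique $L^2$-bounded solution, which is globally asymptotically stable in mean square. It is $T$-periodic, almost periodic or almost automorphic in distribution if $h$ has the corresponding property.
\end{theorem}

\begin{proof}
Take $V_1=H_0^1(\mathcal O)$, $V_2=L^p(\mathcal O)$, $\alpha_1=2$ and $\alpha_2=p$, with $A_1=\Delta u+\phi u$ and $A_2=-a|u|^{p-2}u$. These maps are continuous in $u$, and H\"older's inequality gives (H4). With $w=u-v$, the left side of (H2$_r$) is at most
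\[
-\kappa\|\nabla w\|_{L^2}^2+2\phi\|w\|_H^2\le-(\kappa\lambda_*-2\sup\phi)\|w\|_H^2,
\]
so the condition holds with $r=2$. The left side of (H3) is at most $-\kappa\|\nabla v\|_{L^2}^2-2a\|v\|_{L^p}^p+2\phi\|v\|_H^2+\|B_0\|_{HS}^2$.
\end{proof}

If $b\not\equiv0$, the diffusion is not Lipschitz in the norm of $H$, so (HL) fails. If $b\equiv0$, the theorem removes the assumption in \cite[Theorem 7.1]{CL} that $B_0$ be bounded in $L_2(U,H_0^1(\mathcal O))$.

\subsection{Stochastic porous media equations}

Let $p>2$ and $b\equiv0$. On $H=H^{-1}(\mathcal O)$ consider
\begin{equation}\label{pm}
\dd u=\big(\Delta(|u|^{p-2}u)+\phi(t)u\big)\dd t+B_0(t)\,\dd W.
\end{equation}

\begin{theorem}
If $\phi\le0$, the conclusions of Theorem \ref{rdthm} hold for \eqref{pm}.
\end{theorem}

\begin{proof}
Take $V_1=V_2=L^p(\mathcal O)$, $\alpha_1=\alpha_2=p$, $A_2=0$ and
\[
\langle A_1(t,u),v\rangle=-\int_{\mathcal O}|u|^{p-2}uv\,\dd x+\phi(t)\langle u,v\rangle_H.
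\]
Continuity in $u$, the sign of $\phi$ and H\"older's inequality give (H1), (H3) and (H4). The inequality $(|x|^{p-2}x-|y|^{p-2}y)(x-y)\ge2^{2-p}|x-y|^p$ and the embedding $L^p\subset H$ give (H2$_r$) with $r=p$.
\end{proof}

In \cite[Theorem 7.3]{CL} it is assumed that $\sup\phi<0$ and, for almost periodicity and almost automorphy, that $B_0$ is bounded in $L_2(U,L^2(\mathcal O))$.

\appendix
\section{The Cauchy problem}

Nothing in this appendix is new. We recall the Galerkin argument of \cite{Par,KR}, as in \cite[Section 4.2]{PR} and \cite[Section 3]{Zh}, only to confirm that it does not need $\alpha_i\ge2$ in our setting. Uniqueness follows from \eqref{ito} and (H2$_r$), so it suffices to work on a compact interval $[s,t]$.

Choose an orthonormal basis $(e_j)\subset V$ of $H$ whose span is dense in $V$, and put $\Pi_nf=\sum_{j\le n}\langle f,e_j\rangle e_j$. Let $\Pi_n'$ be finite-rank orthogonal projections increasing to the identity of $U$. For $\Sigma\in L_2(U,H)$ put $P_n\Sigma=\Pi_n\Sigma\Pi_n'$. The finite-dimensional equation
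\[
\dd X_n=\Pi_nA(X_n)\,\dd\sigma+P_nB(X_n)\,\dd W,\qquad X_n(s)=\Pi_n\zeta,
\]
has locally bounded, monotone and coercive coefficients that are continuous in the state. It therefore has a solution \cite[Theorem 3.1.1]{PR}, and \eqref{local} holds uniformly in $n$.

By \eqref{growth} and reflexivity, along a subsequence $X_n$ converges weakly in $J=L^2(H)\cap L^{\alpha_1}(V_1)\cap L^{\alpha_2}(V_2)$, while $A_i(X_n)\rightharpoonup f_i$ in $L^{\alpha_i'}(V_i^*)$ and $B(X_n)\rightharpoonup\Sigma$ in $L^2(L_2(U,H))$. Put $f=f_1+f_2$. Testing against the $e_j$ identifies the limit of $X_n$ as
\[
X=\zeta+\int_s^\cdot f\,\dd\sigma+\int_s^\cdot\Sigma\,\dd W.
\]
It\^o's formula applies to $X$, and $X_n(t)\rightharpoonup X(t)$ in $L^2(\Omega;H)$. For $Y\in J$, (H2$_r$) gives
\[
E\int_s^t\Big(2\langle A(X_n)-A(Y),X_n-Y\rangle+\|P_n(B(X_n)-B(Y))\|_{HS}^2\Big)\dd\sigma\le0.
\]
On expanding, the terms without $Y$ add up to $\|X_n(t)\|_2^2-\|\Pi_n\zeta\|_2^2$, and all other terms converge. Weak lower semicontinuity and \eqref{ito} give
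\[
E\int_s^t\Big(2\langle f-A(Y),X-Y\rangle+\|\Sigma-B(Y)\|_{HS}^2\Big)\dd\sigma\le0.
\]
The choice $Y=X$ yields $\Sigma=B(X)$. Next take $Y=X-\theta\chi v$, with $v\in V$ and $\chi$ a bounded real progressive process. Dividing by $\theta$ and letting $\theta\downarrow0$, we obtain $f=A(X)$ from (H1), (H4) and dominated convergence. So $X$ is a solution.

The construction can be carried out on the canonical space of the pair $(\zeta,W(\cdot)-W(s))$. This gives the solution as a measurable, nonanticipating function of that pair. Substituting any pair with the same law produces a solution on its own basis, and by uniqueness it is the solution there. Hence the law of the solution depends only on $F$, $s$ and $\Law(\zeta)$.

\begin{thebibliography}{99}

\bibitem{ChL} D. Cheban and Z. Liu, Periodic, quasi-periodic, almost periodic, almost automorphic, Birkhoff recurrent and Poisson stable solutions for stochastic differential equations, \emph{J. Differential Equations} 269 (2020); arXiv:1702.02718.

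\bibitem{CL} M. Cheng and Z. Liu, Periodic, almost periodic and almost automorphic solutions for SPDEs with monotone coefficients, arXiv:1911.02169. Statement numbers refer to the version of November 2019.

\bibitem{CL2} M. Cheng and Z. Liu, The second Bogolyubov theorem and global averaging principle for SPDEs with monotone coefficients, \emph{SIAM J. Math. Anal.} 55 (2023); arXiv:2109.00371.

\bibitem{DT} G. Da Prato and C. Tudor, Periodic and almost periodic solutions for semilinear stochastic equations, \emph{Stochastic Anal. Appl.} 13 (1995), 13--33.

\bibitem{FQZ} C. Feng, B. Qu and H. Zhao, Random quasi-periodic paths and quasi-periodic measures of stochastic differential equations, arXiv:1908.10015.

\bibitem{GLR} B. Gess, W. Liu and M. R\"ockner, Random attractors for a class of stochastic partial differential equations driven by general additive noise, \emph{J. Differential Equations} 251 (2011), 1225--1253.

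\bibitem{GS} I. Gy\"ongy and D. \v{S}i\v{s}ka, It\^o formula for processes taking values in intersection of finitely many Banach spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017); arXiv:1609.01320.

\bibitem{KMR} M. Kamenskii, O. Mellah and P. Raynaud de Fitte, Weak averaging of semilinear stochastic differential equations with almost periodic coefficients, \emph{J. Math. Anal. Appl.} 427 (2015); arXiv:1210.7412.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LZ} B. M. Levitan and V. V. Zhikov, \emph{Almost Periodic Functions and Differential Equations}, Cambridge University Press, 1982.

\bibitem{LL} R. Liu and K. Lu, Exponential mixing and limit theorems of quasi-periodically forced 2D stochastic Navier--Stokes equations in the hypoelliptic setting, arXiv:2205.14348.

\bibitem{LYL} S. Lu, X. Yang and Y. Li, Stochastic functional partial differential equations with monotone coefficients: Poisson stability measures, exponential mixing and limit theorems, arXiv:2405.06938.

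\bibitem{Par} E. Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{RdF} P. Raynaud de Fitte, Almost periodicity and periodicity for nonautonomous random dynamical systems, arXiv:2001.07502.

\bibitem{Zh} X. Zhang, On stochastic evolution equations with non-Lipschitz coefficients, \emph{Stoch. Dyn.} 9 (2009); arXiv:math/0703260.

\end{thebibliography}

\end{document}
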